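\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\CP}{\mathcal P}
\newcommand{\COA}{\mathscr A}
\newcommand{\Ltwo}{\textup{\textsf{L}}^2}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Landau operator with an expanding potential]
{Coherent states and the discrete spectrum of the Landau operator
with an expanding electric potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rozenblum and Sobolev found the asymptotics, as $t\to\infty$, of the number of
eigenvalues in a gap of the Landau Hamiltonian perturbed by the potential
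$V(t^{-1}\bx)$. We give a short proof of their theorem, which consists in applying
Chebyshev's inequality to the spectral measures of coherent states. It requires
only that $V$ be square integrable.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $H_0=(-i\nabla-\ba)^2$, $\ba=\frac B2(-x_2,x_1)$, be the Landau Hamiltonian in
$\Ltwo(\R^2)$, that is, the Schr\"odinger operator with the constant magnetic field
$B>0$. The only points of its spectrum are the Landau levels $\Lambda_q=B(2q+1)$,
$q=0,1,\dots$, each of infinite multiplicity. A decaying electric potential leaves
the essential spectrum in place, but may create eigenvalues in the gaps. For a fixed
potential, their accumulation at the Landau levels is described in \cite{Ra},
\cite{RW}, \cite{MR}. A different regime arises when one fixes an interval in a gap
and stretches the potential. For smooth potentials, microlocal methods then give
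asymptotic formulas with sharp remainders, see \cite{Iv}, \cite{DD}. Without any
smoothness, the leading term was found by G.~Rozenblum and A.~V.~Sobolev \cite{RS}.

The purpose of this note is to give an elementary proof of the theorem of \cite{RS}.
For a real-valued $V\in\Ltwo(\R^2)$ put
\[
H^{(t)}=H_0+V^{(t)},\qquad V^{(t)}(\bx)=V(t^{-1}\bx),\quad t>0.
\]
The perturbation is $H_0$-compact (see Subsection~\ref{proj:sub}), so $H^{(t)}$ is
self-adjoint on $\dom H_0$ and has the same essential spectrum as $H_0$. Fix an
interval $I=(\lambda_1,\lambda_2)$, $-\infty\le\lambda_1<\lambda_2<\infty$, whose
closure contains no Landau level, and let $N(\lambda_1,\lambda_2;H^{(t)})$ be the
number of eigenvalues of $H^{(t)}$ in $I$, counted with multiplicity. The distances
$d_q=\dist(\Lambda_q,I)$ are positive and grow linearly in $q$, so that
\begin{equation}\label{dq:eq}
\sum_{q=0}^\infty d_q^{-2}<\infty.
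\end{equation}
The asymptotic coefficient is
\begin{gather*}
\COA(\lambda_1,\lambda_2;V)=\frac B{2\pi}\sum_{q=0}^\infty A_q(\lambda_1,\lambda_2),\\
A_q(\lambda_1,\lambda_2)=\bigl|\{\by:\lambda_1<\Lambda_q+V(\by)<\lambda_2\}\bigr|,
\end{gather*}
where $|\cdot|$ is the Lebesgue measure. On the last set $|V|\ge d_q$. Hence
$A_q(\lambda_1,\lambda_2)\le d_q^{-2}\|V\|^2$, and $\COA$ is finite. Here and below
$\|\cdot\|$ is the norm in $\Ltwo(\R^2)$. We write
$\COA(\lambda_1-0,\lambda_2+0;V)$ for the limit of
$\COA(\lambda_1-\e,\lambda_2+\e;V)$ as $\e\downarrow0$, with the convention
$-\infty\pm\e=-\infty$. As in \cite{RS}, a value $\lambda$ is called \emph{generic}
for $V$ if $|\{\by:V(\by)=\lambda\}|=0$.

\begin{thm}\label{main:thm}
Let $V\in\Ltwo(\R^2)$ be real-valued, and let the closure of
$(\lambda_1,\lambda_2)$ contain no Landau level. Then
\begin{equation}\label{main:eq}
\begin{split}
\COA(\lambda_1,\lambda_2;V)
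&\le\liminf_{t\to\infty}t^{-2}N(\lambda_1,\lambda_2;H^{(t)})\\
&\le\limsup_{t\to\infty}t^{-2}N(\lambda_1,\lambda_2;H^{(t)})
\le\COA(\lambda_1-0,\lambda_2+0;V).
\end{split}
\end{equation}
If all the values $\lambda_1-\Lambda_q$, $\lambda_2-\Lambda_q$, $q=0,1,\dots$, are
generic for $V$, then
\begin{equation}\label{limit:eq}
\lim_{t\to\infty}t^{-2}N(\lambda_1,\lambda_2;H^{(t)})=\COA(\lambda_1,\lambda_2;V).
\end{equation}
\end{thm}

This is Theorem 1.1 of \cite{RS} without the additional assumption that $V$ is
integrable. The original proof passes to the square of the shifted Hamiltonian and
reduces the problem to the Toeplitz operators $P_qV^{(t)}P_q$, where $P_q$ is the
eigenprojection of $H_0$ for $\Lambda_q$. Their spectra are found by approximating
$V$ with step functions on annular sectors. A streamlined proof, which also allows
different rates of expansion along the two axes, is due to A.~Pushnitski \cite{Pu}.
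It has two components: variational estimates for the index of a pair of spectral
projections, and the spectral asymptotics of the operators $P_qV^{(t)}P_{q'}$.

The proof below needs no reduction to another operator, no variational principle and
no approximation of $V$. For each $q$ and $\by$ the operator $H_0$ has a normalized
eigenfunction $e_{q,\by}$ with eigenvalue $\Lambda_q$, localized near $\by$ (a
coherent state). These functions resolve the identity, so the counting function is
the sum over $q$ and integral over $\by$ of the probabilities that the energy
$H^{(t)}$, measured in the state $e_{q,\by}$, lies in $I$. For large $t$ the state
$e_{q,t\by}$ is, on average over $\by$, almost an eigenfunction of $H^{(t)}$ with
eigenvalue $\Lambda_q+V(\by)$. By Chebyshev's inequality its probability is then
close to $1$ or to $0$, according as $\Lambda_q+V(\by)$ lies inside or outside $I$.
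The same inequality controls the sum over $q$.

The ingredients are well known. Coherent states entered quasi-classical spectral
theory with the work of Berezin \cite{Be} and Lieb \cite{Li}; see \cite{Fr} for a
recent application to rough potentials. Coherent states built from the projections
$P_q$ were used by Lieb, Solovej and Yngvason \cite{LSY}. In these works they are
combined with convexity or with the variational principle, which suits the bottom of
the spectrum. Our error term $r_q(t)$ is a multiple of the squared Hilbert--Schmidt
norm of the commutator $[P_q,V^{(t)}]$. Deriving a Szeg\H o type formula from the
smallness of such a norm is an idea found in Widom \cite{Wi} and Laptev and Safarov
\cite{LS}. The smallness of this commutator and an equivalent of \eqref{rough:eq}
also appear in \cite[Section 3]{RS}. What is added here is the observation that
Chebyshev's inequality, applied to $H^{(t)}$ itself, turns these two facts directly
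into the theorem.

Section~\ref{coh:sect} establishes the two properties of coherent states that we
need. Theorem~\ref{main:thm} is deduced from them in Section~\ref{asym:sect}.

\section{Coherent states}\label{coh:sect}

\subsection{Resolution of the identity}\label{proj:sub}
We start from the classical diagonalization of $H_0$ (see, e.g., \cite{RW}):
$H_0=\sum_q\Lambda_qP_q$, where the $P_q$ are mutually orthogonal projections whose
sum is the identity, and $P_q$ has the kernel
\[
\CP_q(\bx,\by)=\frac B{2\pi}L_q\Bigl(\frac{B|\bx-\by|^2}2\Bigr)
\exp\Bigl(-\frac B4|\bx-\by|^2-\frac{iB}2(x_1y_2-x_2y_1)\Bigr).
\]
Here $L_q$ is the Laguerre polynomial, for which
$\int_0^\infty L_q(s)^2e^{-s}ds=1$. Define
\[
e_{q,\by}(\bx)=\sqrt{2\pi/B}\;\CP_q(\bx,\by).
\]
The identity $P_q^2=P_q$, written for the kernels, says that
$P_qe_{q,\by}=e_{q,\by}$. Thus $e_{q,\by}\in\dom H_0$ and
\begin{equation}\label{state:eq}
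H_0e_{q,\by}=\Lambda_qe_{q,\by},\qquad |e_{q,\by}(\bx)|^2=\rho_q(\bx-\by),
\end{equation}
where $\rho_q(\bz)=\frac B{2\pi}L_q(B|\bz|^2/2)^2e^{-B|\bz|^2/2}$. In polar
coordinates one finds $\int\rho_q(\bz)\,d\bz=1$, so $\|e_{q,\by}\|=1$. Integrals
without limits are taken over $\R^2$.

By orthogonality, the kernel $\sum_q\Lambda_q^{-1}\CP_q(\bx,\cdot)$ of $H_0^{-1}$
has squared norm $\frac B{2\pi}\sum_q\Lambda_q^{-2}$ for every $\bx$. Hence
$V^{(t)}H_0^{-1}$ is Hilbert--Schmidt, which gives the relative compactness stated
in the Introduction.

\begin{lem}\label{rank:lem}
For any orthogonal projection $E$ in $\Ltwo(\R^2)$,
\[
\rank E=\frac B{2\pi}\sum_{q=0}^\infty\int\|Ee_{q,\by}\|^2\,d\by.
\]
\end{lem}

\begin{proof}
Since $\CP_q(\by,\bx)=\overline{\CP_q(\bx,\by)}$, we have
$(P_qu)(\by)=\sqrt{B/2\pi}\,(u,e_{q,\by})$ for any $u\in\Ltwo(\R^2)$. Therefore
\[
\|u\|^2=\sum_{q=0}^\infty\|P_qu\|^2
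=\frac B{2\pi}\sum_{q=0}^\infty\int|(u,e_{q,\by})|^2\,d\by.
\]
Sum this over the elements $u$ of an orthonormal basis of the range of $E$. All
terms are non-negative, so the sum may be taken under the integral.
\end{proof}

\subsection{Approximate eigenfunctions}
To measure how far $e_{q,t\by}$ is from being an eigenfunction of $H^{(t)}$, put
\[
r_q(t)=\int\bigl\|\bigl(H^{(t)}-\Lambda_q-V(\by)\bigr)e_{q,t\by}\bigr\|^2\,d\by.
\]

\begin{lem}\label{approx:lem}
For every $q$ we have $r_q(t)\to0$ as $t\to\infty$. Moreover, for all $t>0$,
\begin{equation}\label{rough:eq}
\int\bigl\|(H^{(t)}-\Lambda_q)e_{q,t\by}\bigr\|^2\,d\by=\|V\|^2.
\end{equation}
\end{lem}

\begin{proof}
Let $v\in\R$. By \eqref{state:eq} and the substitution $\bx=t\by+\bz$,
\[
\bigl\|(H^{(t)}-\Lambda_q-v)e_{q,t\by}\bigr\|^2
=\bigl\|(V^{(t)}-v)e_{q,t\by}\bigr\|^2
=\int|V(\by+t^{-1}\bz)-v|^2\rho_q(\bz)\,d\bz.
\]
Taking $v=0$ and integrating in $\by$, we get \eqref{rough:eq}. Taking $v=V(\by)$
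instead, we get
\[
r_q(t)=\int\|V(\,\cdot+t^{-1}\bz)-V\|^2\rho_q(\bz)\,d\bz.
\]
The norm under the integral is at most $2\|V\|$. It tends to zero for each $\bz$,
because translations are continuous in $\Ltwo(\R^2)$. So $r_q(t)\to0$ by dominated
convergence.
\end{proof}

\section{Eigenvalue asymptotics}\label{asym:sect}

\subsection{The contribution of one Landau level}
Let $E^{(t)}(\cdot)$ be the spectral measure of $H^{(t)}$.
Lemma~\ref{rank:lem} with $E=E^{(t)}(I)$, after the change of variable
$\by\mapsto t\by$, gives the exact formula
\begin{equation}\label{sum:eq}
t^{-2}N(\lambda_1,\lambda_2;H^{(t)})=\frac B{2\pi}\sum_{q=0}^\infty n_q(t),\qquad
n_q(t)=\int\|E^{(t)}(I)e_{q,t\by}\|^2\,d\by.
\end{equation}

\begin{lem}\label{level:lem}
For all $q\ge0$, $t>0$ and $\e>0$,
\begin{equation}\label{major:eq}
n_q(t)\le d_q^{-2}\|V\|^2,
\end{equation}
and
\begin{equation}\label{twosided:eq}
A_q(\lambda_1+\e,\lambda_2-\e)-\frac{r_q(t)}{\e^2}\le n_q(t)
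\le A_q(\lambda_1-\e,\lambda_2+\e)+\frac{r_q(t)}{\e^2}.
\end{equation}
\end{lem}

\begin{proof}
For a Borel set $\Delta\subset\R$, a number $s\in\R$ and $u\in\dom H_0$, the
spectral theorem gives Chebyshev's inequality
\begin{equation}\label{cheb:eq}
\dist(s,\Delta)^2\,\|E^{(t)}(\Delta)u\|^2
\le\int_\R(\lambda-s)^2\,d(E^{(t)}(\lambda)u,u)=\|(H^{(t)}-s)u\|^2.
\end{equation}
We apply it three times, always with $u=e_{q,t\by}$.

First take $\Delta=I$ and $s=\Lambda_q$. Integrating in $\by$ and using
\eqref{rough:eq}, we obtain \eqref{major:eq}.

Now take $s=\Lambda_q+V(\by)$, and denote
\[
p(\by)=\|E^{(t)}(I)u\|^2\in[0,1],\qquad R(\by)=\|(H^{(t)}-s)u\|^2.
\]
If $s\notin(\lambda_1-\e,\lambda_2+\e)$, then \eqref{cheb:eq} with $\Delta=I$ gives
$p(\by)\le\e^{-2}R(\by)$. If $s\in(\lambda_1+\e,\lambda_2-\e)$, then
\eqref{cheb:eq} with $\Delta=\R\setminus I$ gives $1-p(\by)\le\e^{-2}R(\by)$, since
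$\|u\|=1$. Writing $\chi$ for characteristic functions, we thus have for every $\by$
\[
\chi_{(\lambda_1+\e,\lambda_2-\e)}(s)-\e^{-2}R(\by)\le p(\by)
\le\chi_{(\lambda_1-\e,\lambda_2+\e)}(s)+\e^{-2}R(\by).
\]
Integration in $\by$ yields \eqref{twosided:eq}.
\end{proof}

\subsection{Proof of Theorem \ref{main:thm}}
Let $0<\e<\min_qd_q$ and $2\e<\lambda_2-\lambda_1$. By \eqref{major:eq} and
\eqref{dq:eq}, the series in \eqref{sum:eq} has a summable majorant independent of
$t$. Hence Fatou's lemma applies to it both for the lower and for the upper limit.
Using \eqref{twosided:eq} and $r_q(t)\to0$ in each term, we find
\begin{align*}
\COA(\lambda_1+\e,\lambda_2-\e;V)
&\le\liminf_{t\to\infty}t^{-2}N(\lambda_1,\lambda_2;H^{(t)})\\
&\le\limsup_{t\to\infty}t^{-2}N(\lambda_1,\lambda_2;H^{(t)})
\le\COA(\lambda_1-\e,\lambda_2+\e;V).
\end{align*}
As $\e\downarrow0$, the left-hand side increases to $\COA(\lambda_1,\lambda_2;V)$ by
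monotone convergence. This proves \eqref{main:eq}. The right-hand side is finite, so
it decreases to
\[
\COA(\lambda_1-0,\lambda_2+0;V)
=\frac B{2\pi}\sum_{q=0}^\infty
\bigl|\{\by:\lambda_1\le\Lambda_q+V(\by)\le\lambda_2\}\bigr|.
\]
In the generic case this equals $\COA(\lambda_1,\lambda_2;V)$, and \eqref{limit:eq}
follows. \qed

\medskip
The theorem also holds for the potentials $V(D_t^{-1}\bx)$, where $D_t$ are any
invertible real $2\times2$ matrices with $D_t^{-1}\to0$, provided $t^2$ is replaced
by $|\det D_t|$. One only has to write $D_t\by$ and $D_t^{-1}\bz$ for $t\by$ and
$t^{-1}\bz$ throughout the proof. The choice
$D_t=\operatorname{diag}(t^\alpha,t^\beta)$, $\alpha,\beta>0$, is the scaling
considered in \cite{Pu}.

\begin{thebibliography}{99}

\bibitem{Be} F.~A.~Berezin, \emph{Covariant and contravariant symbols of operators},
Math. USSR-Izv. \textbf{6} (1972), 1117--1151.

\bibitem{DD} M.~Dimassi and A.~T.~Duong, \emph{Trace asymptotics formula for the
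Schr\"odinger operators with constant magnetic fields}, arXiv:1302.4074.

\bibitem{Fr} R.~L.~Frank, \emph{Weyl's law under minimal assumptions},
arXiv:2202.00323.

\bibitem{Iv} V.~Ivrii, \emph{Microlocal analysis and precise spectral asymptotics},
Springer, Berlin, 1998.

\bibitem{LS} A.~Laptev and Yu.~Safarov, \emph{Szeg\H o type limit theorems},
J. Funct. Anal. \textbf{138} (1996), 544--559.

\bibitem{Li} E.~H.~Lieb, \emph{The classical limit of quantum spin systems},
Comm. Math. Phys. \textbf{31} (1973), 327--340.

\bibitem{LSY} E.~H.~Lieb, J.~P.~Solovej and J.~Yngvason, \emph{Asymptotics of heavy
atoms in high magnetic fields. II. Semiclassical regions}, Comm. Math. Phys.
\textbf{161} (1994), 77--124.

\bibitem{MR} M.~Melgaard and G.~Rozenblum, \emph{Eigenvalue asymptotics for weakly
perturbed Dirac and Schr\"odinger operators with constant magnetic fields of full
rank}, Comm. Partial Differential Equations \textbf{28} (2003), 697--736.

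\bibitem{Pu} A.~Pushnitski, \emph{Operator theoretic methods for the eigenvalue
counting function in spectral gaps}, Ann. Henri Poincar\'e \textbf{10} (2009),
793--822; arXiv:0809.4365.

\bibitem{Ra} G.~D.~Raikov, \emph{Eigenvalue asymptotics for the Schr\"odinger
operator with homogeneous magnetic potential and decreasing electric potential. I},
Comm. Partial Differential Equations \textbf{15} (1990), 407--434.

\bibitem{RW} G.~D.~Raikov and S.~Warzel, \emph{Quasi-classical versus non-classical
spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric
potentials}, Rev. Math. Phys. \textbf{14} (2002), 1051--1072.

\bibitem{RS} G.~Rozenblum and A.~V.~Sobolev, \emph{Discrete spectrum distribution of
the Landau operator perturbed by an expanding electric potential}, Spectral theory
of differential operators, Amer. Math. Soc. Transl. Ser. 2, vol. 225, 2008,
169--190; arXiv:0711.2158.

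\bibitem{Wi} H.~Widom, \emph{Eigenvalue distribution theorems for certain
homogeneous spaces}, J. Funct. Anal. \textbf{32} (1979), 139--147.

\end{thebibliography}

\end{document}
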